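# On the longest time scales in the approach to equilibrium of isolated quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two theorems on how slow the approach to equilibrium can be. The first gives a nearest-neighbor spin chain with an energy shell in which every eigenstate is thermal, although every state of nonequilibrium magnetization stays out of equilibrium for a time doubly exponential in the length. The second shows that such behavior requires fine tuning. For any Hamiltonian and most values of the coupling to an observable, the time average of that observable converges for all initial states by a time of order $D^2$, where $D$ counts the relevant levels. Nothing is assumed about level spacings, and the exponent 2 is optimal.

---

In the approach to statistical mechanics that goes back to von Neumann [1], one shows that an isolated quantum system is in equilibrium for most times in a long interval $[0,T]$ [2]. The required $T$ is usually left unspecified. The finite-time estimates of [3] depend on the distribution of energy gaps, which is unknown for most interacting local Hamiltonians. When a lower bound on level spacings is needed, it is commonly assumed [4,5].

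Goldstein, Hara, and Tasaki [6] showed that the issue is real. For any Hamiltonian they built a subspace that traps its states for an exponentially long time, and another from which all states escape quickly. Both are assembled by hand from energy eigenstates. Quick relaxation has since been proved for random subspaces and random eigenbases [7], and under conditions on correlation functions or return probabilities [8]. On the slow side, exponentially long times have been found in constrained chains [9], and chains that run computations make thermalization hard to decide [5,10]. We ask whether the nonequilibrium subspace of an ordinary macroscopic observable can be a trap when all eigenstates are thermal, and whether the relaxation time has any general ceiling.

Our first theorem strengthens the trapping theorem of [6] for a specific local Hamiltonian. The trap is the nonequilibrium subspace of a magnetization, and the trapping time is raised from at most order $D$ to $e^{\sqrt D}$, where $D$ is the dimension of the energy shell.

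Our second theorem gives the ceiling. If one coupling constant is chosen at random, a time of order $D^2$ suffices. For almost every translation-invariant Hamiltonian of a given range, this turns eigenstate thermalization into a statement about an explicit finite time. We know of no earlier bound of this generality without a spectral assumption.

***Setup and background.***—We set $\hbar=1$. The energy shell $\mathcal H$ is spanned by the eigenstates of $H$ in an interval of width $\Delta U$, and $\Pi$ is the projection onto it.

Let $M=V^{-1}\sum_x m_x$ be the average of a one-site observable over $V$ sites, with equilibrium value $\bar m$. Fix $\delta>0$, and let $Q$ be the spectral projection onto $|M-\bar m|>\delta$. Since $Q$ need not commute with $\Pi$, we define the nonequilibrium subspace $\mathcal H_{\rm neq}$ as the span of the eigenvectors of $\Pi Q\Pi$ with eigenvalue above $1/2$. Its projection satisfies $P_{\rm neq}\le2\Pi Q\Pi$.

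For an initial density matrix $\rho$ and an observable $A$, write

$$
\langle A\rangle_T=\frac1T\int_0^Tdt\,\operatorname{tr}\bigl[e^{-iHt}\rho\,e^{iHt}A\bigr],
$$

and let $\langle A\rangle_\infty$ be the limit. The approach to equilibrium means $\langle P_{\rm neq}\rangle_T\ll1$. *Energy eigenstate thermalization* means $\langle\psi|P_{\rm neq}|\psi\rangle\ll1$ for every normalized eigenstate in $\mathcal H$. It implies $\langle P_{\rm neq}\rangle_\infty\ll1$ for every initial state in the shell.

Theorem 1 of [6] provides a subspace of any dimension $d\le D$ whose states keep a time-averaged weight of at least $3/\pi$ in it for $T\le\pi d/(6\Delta U)$. When $d\ll D$, that subspace can also satisfy eigenstate thermalization.

***Main theorems.***—We begin with the trap.

**Theorem 1.** *There is an open spin chain with a uniform nearest-neighbor interaction and boundary terms, all with integer matrix elements independent of the length $L$, and a one-site observable $m_x$ with eigenvalues $\pm1$, such that the following holds for $L\ge4$, $\bar m=0$, and $0<\delta<1$.*

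*The shell $\mathcal H$ of energies in $[-2,2]$ has dimension $D=L4^L$. The subspace $\mathcal H_{\rm neq}$ has dimension $pD$, where $2^{1-L}\le p\le2e^{-\delta^2L/2}$, and $\|P_{\rm neq}-\Pi Q\Pi\|\le e^{-L2^L}$. Moreover:*

*(i) Every normalized eigenstate in $\mathcal H$ has $\langle\psi|P_{\rm neq}|\psi\rangle\le3p$. Hence $\langle P_{\rm neq}\rangle_\infty\le3p$ for every initial state in $\mathcal H$.*

*(ii) For every normalized $|\varphi(0)\rangle\in\mathcal H_{\rm neq}$ and every $t\ge0$,*

$$
\langle\varphi(t)|P_{\rm neq}|\varphi(t)\rangle\ge1-(1+t)\,e^{-L2^L}.\tag{1}
$$

Since $L2^L\ge2\sqrt D$, the weight lost up to time $e^{\sqrt D}$ is at most $2e^{-\sqrt D}$. Thus eigenstate thermalization implies no singly exponential bound on the relaxation time, even for a local Hamiltonian. We show below that a double exponential is the slowest growth possible with fixed integer couplings.

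For the second theorem, let $H_0$ be a Hermitian matrix, or a self-adjoint operator that is bounded below and has compact resolvent. Let $0\le A\le1$, and put

$$
H(g)=H_0+gA.
$$

For a positive integer $D$, let $\mathcal H_D(g)$ be the sum of those eigenspaces of $H(g)$ that lie entirely among the lowest $D$ levels, counted with multiplicity. Set $d_A=\min\{\operatorname{tr}A,\,D/2\}$.

**Theorem 2.** *There is a function $\tau(g)\ge0$ with*

$$
\int_{-\infty}^{\infty}dg\,\tau(g)\le2d_AD\le D^2\tag{2}
$$

*such that, for every $g$, every $T>0$, and every density matrix $\rho$ supported in $\mathcal H_D(g)$,*

$$
\bigl|\langle A\rangle_T-\langle A\rangle_\infty\bigr|\le\sqrt{\frac{\tau(g)\operatorname{tr}\rho^2}{T}}.\tag{3}
$$

*For all but countably many $g$, one has $\langle A\rangle_\infty=\sum_j\langle\psi_j|\rho|\psi_j\rangle\langle\psi_j|A|\psi_j\rangle$ in any orthonormal eigenbasis $\{\psi_j\}$.*

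If $g$ is uniform on an interval of length $\kappa$, then $\tau(g)\le2d_AD/(\eta\kappa)$ with probability at least $1-\eta$. The initial state may depend on $g$.

In the abstract setting of [6], take $H_0$ to act on the shell and $A$ to be the projection onto any $d$-dimensional subspace. For most $g$, the weight in that subspace converges by a time of order $dD/\kappa$ from every initial state. From the uniform mixture on the subspace, it converges by a time of order $D/\kappa$.

For local Hamiltonians one can fix the interaction first and then let the volume grow. Consider a lattice torus of side $L$ in $\nu$ dimensions, with $V=L^\nu$ and a fixed finite local dimension. Let $a_1,\dots,a_m$, with $0\le a_\alpha\le1$, span the self-adjoint operators on a cube of side $r$. Let $A_\alpha$ be the average of the $V$ translates of $a_\alpha$. Then $H=V\sum_\alpha g_\alpha A_\alpha$ is the general translation-invariant Hamiltonian of this range. Write $D(U)$ for its number of levels not exceeding $U$.

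**Corollary 3.** *For Lebesgue almost every $g\in\mathbb R^m$ there is a constant $C$ such that, for all $L\ge r$, $U$, $T$, $\alpha$, and all states supported on energies at most $U$,*

$$
\Bigl|\langle A_\alpha\rangle_T-\sum_j\langle\psi_j|\rho|\psi_j\rangle\langle\psi_j|A_\alpha|\psi_j\rangle\Bigr|\le\frac{C\,L\,D(U)}{\sqrt T}.\tag{4}
$$

To see what this says about thermalization, let $\tilde m_x$ be the average of $m_y$ over the cube of side $r$ based at $x$, and put $F=V^{-1}\sum_x(\tilde m_x-\bar m)^2$. Operator convexity of the square gives $\delta^2Q\le(M-\bar m)^2\le F$. Since $F$ is a fixed linear combination of the $A_\alpha$, every state in a shell with upper edge $U$ obeys

$$
\langle P_{\rm neq}\rangle_T\le\frac2{\delta^2}\Bigl(\max_{\psi_j\in\mathcal H}\langle\psi_j|F|\psi_j\rangle+\frac{C'L\,D(U)}{\sqrt T}\Bigr).\tag{5}
$$

The thermal value of $F$ is $O(r^{-\nu})$ when correlations are summable. So if $r^\nu\delta^2$ is large and the eigenstates are thermal for $F$, every initial state approaches equilibrium once $T\gg L^2D(U)^2$.

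The time scale in Theorem 2 cannot be lowered in general, and it is exponential even for some local chains.

**Proposition 4.** *(a) There is an absolute constant $c_0>0$ with the following property. For $4\le d\le D-4$ there are $H_0$ on $\mathbb C^D$ with $\|H_0\|\le2$, a projection $A$ of rank $d$, and a set of $g\in(0,1)$ of measure at least $c_0$ on which, for each $T\le d(D-d)$, some state has $|\langle A\rangle_T-\langle A\rangle_\infty|\ge1/3$.*

*(b) There are a nearest-neighbor chain $H_0$ of length $L$ and a one-site projection $A$ such that, with $D=4L4^L$, large $L$, and any $g\in[0,1/2]$, some state in $\mathcal H_D(g)$ has $|\langle A\rangle_T-\langle A\rangle_\infty|\ge1/150$ for all $T\le D/50$.*

***Preparations for the proof.***—Let $\Pi_E$ denote the eigenprojections of $H$. Integrating over time gives

$$
\langle A\rangle_\infty=\sum_E\operatorname{tr}[\rho\,\Pi_EA\Pi_E],\qquad
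\langle A\rangle_T-\langle A\rangle_\infty=\operatorname{tr}[\rho X_T],
$$

where

$$
X_T=\sum_{E\ne E'}\frac{e^{i(E-E')T}-1}{i(E-E')T}\,\Pi_EA\Pi_{E'}.\tag{6}
$$

The sums may be restricted to any spectral subspace that supports $\rho$.

This already limits the relaxation time for integer couplings. Let $H$ be a symmetric integer matrix of size $n$, with $\|H\|\le h$ and $h\ge1$. Its distinct eigenvalues are the simple roots of a monic integer polynomial, whose discriminant is a nonzero integer. Every nonzero gap is therefore at least $(2h)^{-n^2/2}$, and

$$
\|X_T\|\le2\sqrt n\,\|A\|\,(2h)^{n^2/2}/T.
$$

For a lattice system with fixed integer terms, the resulting time is $\exp(e^{O(V)})$.

***Proof of Theorem 1.***—We encode a binary counter in the chain by the clock method of Feynman and Kitaev [11], which was applied to thermalization in [5,10]. We then place identical wells along the history of the counter, separated by exponentially wide barriers.

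Start with $N=2L$ sites. Each site holds a bit $b$ and one of the labels $\mathsf l,\triangleright,\triangleleft,\mathsf r$. Unless its label is $\mathsf r$, it also holds a carry bit $c$. The labels $\triangleright$ and $\triangleleft$ are called heads. We impose the following local constraints.

- A site $x<N$ with label $\mathsf l$ is followed by a label other than $\mathsf r$, and $c_{x+1}=c_xb_x$.
- A site $x<N$ with any other label is followed by $\mathsf r$.
- Site 1 does not have label $\mathsf r$, and $c_1=1$. Site $N$ does not have label $\mathsf l$.

Let $v$ count the violated constraints. The configurations with $v=0$, which we call legal, have labels $\mathsf l\cdots\mathsf l$, one head, and then $\mathsf r\cdots\mathsf r$. Each is determined by its bits and by the position and direction of the head.

Let $S$ be the sum of the local operators that perform the moves

$$
\begin{aligned}
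(\triangleright,b,c)(\mathsf r,b')&\to(\mathsf l,b,c)(\triangleright,b',cb)&&\text{on any bond},\\
(\mathsf l,b,c)(\triangleleft,b',cb)&\to(\triangleleft,b,c)(\mathsf r,b'\oplus cb)&&\text{on any bond},\\
(\triangleright,b,c)&\to(\triangleleft,b,c)&&\text{at site }N,\\
(\triangleleft,b,1)&\to(\triangleright,b\oplus1,1)&&\text{at site }1.
\end{aligned}
$$

Each move is injective. On a legal configuration exactly one move and exactly one reversed move apply, and both results are legal. A round trip of the head takes $4L$ steps and adds one, modulo $2^N$, to $\sum_xb_x2^{x-1}$. Hence the legal configurations form one cycle. We number them by $s\in\mathbb Z/(4L4^L)$, starting from the configuration with all bits zero and $\triangleright$ at site 1.

Let $w$ project onto $(b_{L-1},b_L)=(0,1)$, and define

$$
H=-(S+S^\dagger)+8v+8(1-w),\qquad M=\frac1L\sum_{x=L+1}^{2L}(2b_x-1).\tag{7}
$$

Merging site $x$ with site $2L+1-x$ gives a chain of length $L$ and local dimension $14^2$. Its bulk interaction is uniform, $w$ acts on its last bond, and $M$ is the average of a one-site observable. We keep the unfolded notation.

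We first identify the shell. The legal subspace and its complement are invariant under $H$. Each local move $\mu$ is a partial isometry, so $\mu+\mu^\dagger\le\mu^\dagger\mu+\mu\mu^\dagger$. A head takes part in at most one move and one reversed move, and any two consecutive heads have a violated constraint between them. Thus $S+S^\dagger\le2(1+v)$, and $H\ge6v-2\ge4$ on the illegal subspace.

On the legal subspace, to which we now restrict all operators,

$$
(H\psi)(s)=-\psi(s-1)-\psi(s+1)+u(s)\psi(s),\qquad u(s)\in\{0,8\}.
$$

The spectrum here lies in $[-2,2]\cup[6,10]$. By Weyl's inequality, $D$ equals the number of points with $u(s)=0$.

The first $L$ bits evolve independently of the others, so $u$ has period $R=4L2^L$. Call $\{kR\le s<(k+1)R\}$ the $k$th cell, for $0\le k<2^L$. During one period the pair $(b_{L-1},b_L)$ runs through

$$
(0,0),\ (1,0),\ (1,1)^*,\ (0,1),\ (1,1),\ (1,0)^*,\ (0,0),
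$$

where the starred values last one step. The value $(0,1)$ begins and ends with flips of $b_{L-1}$ that are $2^{L-2}$ round trips apart. Each cell therefore has one well $\{u=0\}$ of $R/4$ points, contained in $R/2-4L\le s-kR<3R/4$. This gives $D=2^LR/4=L4^L$.

In the $k$th cell, the last $L$ bits are the binary digits of $k$, except during the final round trip. Let $\Theta$ project onto the points $kR-4L\le s\le kR$, for all $k$. There are $(4L+1)2^L$ such points, each at distance at least $L(2^L-4)$ from every well.

A normalized eigenstate with $|E|\le2$ satisfies $6|\psi(s)|\le|\psi(s-1)|+|\psi(s+1)|$ outside the wells. By induction, $|\psi(s)|\le3^{-j}$ at distance $j$ or more from the wells. Summing over an eigenbasis of the shell, we find for $L\ge4$

$$
\varepsilon:=\operatorname{tr}[\Theta\Pi]\le L(4L+1)8^L\,9^{-L(2^L-4)}\le\tfrac16e^{-L2^L}.\tag{8}
$$

Let $\Lambda$ project onto the cells whose digits give $|M|>\delta$, and let $p$ be the fraction of such cells. The upper bound on $p$ is Hoeffding's inequality, and the two fully polarized cells give the lower bound. We have

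$$
-\Theta\le Q-\Lambda\le\Theta,\qquad[H,\Lambda]=\Theta[H,\Lambda]\Theta,\qquad\|[H,\Lambda]\|\le1,\tag{9}
$$

because the commutator acts only on disjoint bonds between cells.

We next show that $K=\Pi\Lambda\Pi$ is close to $P_{\rm neq}$. For an eigenstate $\psi_j\in\mathcal H$,

$$
(H-E_j)(1-\Pi)\Lambda\psi_j=(1-\Pi)[H,\Lambda]\psi_j.
$$

Since $H-E_j\ge4$ on the range of $1-\Pi$, this gives $\|(1-\Pi)\Lambda\psi_j\|\le\|\Theta\psi_j\|/4$. Hence $\operatorname{tr}[K-K^2]\le\varepsilon/16$, and the distances of the eigenvalues of $K$ from $\{0,1\}$ sum to at most $\varepsilon/8$.

The translation $S^R$ commutes with $\Pi$, so $\operatorname{tr}K=pD$, which is an integer. Exactly $pD$ eigenvalues of $K$ are therefore near 1. Also $\|\Pi Q\Pi-K\|\le\varepsilon$ by (9). It follows that

$$
\dim\mathcal H_{\rm neq}=pD,\qquad\|P_{\rm neq}-\Pi Q\Pi\|\le2\varepsilon,\qquad\|P_{\rm neq}-K\|\le3\varepsilon.\tag{10}
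$$

Finally, any normalized $|\varphi(t)\rangle\in\mathcal H$ satisfies, by (9),

$$
\Bigl|\frac d{dt}\langle\varphi(t)|\Lambda|\varphi(t)\rangle\Bigr|\le\|\Theta\varphi(t)\|^2\le\varepsilon.
$$

By (10), the expectation of $P_{\rm neq}$ changes by at most $(6+t)\varepsilon$ up to time $t$. Together with (8), this proves (1).

***Energy eigenstate thermalization for the counter.***—It remains to prove (i). An eigenspace of $H$ in the shell solves a second-order recursion, so its dimension is at most two. It is invariant under $S^R$, and hence has an orthonormal basis of eigenvectors of $S^R$. Each of these Bloch states has weight $2^{-L}$ in every cell. Thus $\operatorname{tr}[\Lambda\Pi_E]\le2p$.

By (10), every normalized vector in the eigenspace has $\langle\psi|P_{\rm neq}|\psi\rangle\le2p+3\varepsilon\le3p$. The bound on $\langle P_{\rm neq}\rangle_\infty$ follows by summing over eigenspaces. ∎

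***Proof of Theorem 2.***—Define

$$
\tau(g)=4\sum_{E<E'}\frac{\|\Pi_EA\Pi_{E'}\|_2^2}{E'-E},\tag{11}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm and the sum runs over the eigenvalues belonging to $\mathcal H_D(g)$. Since $\sin^2x\le|x|$, the squared modulus of the coefficient in (6) is at most $2/(|E-E'|T)$. Thus $\|X_T\|_2^2\le\tau(g)/T$, and the Schwarz inequality gives (3).

The denominators in (11) may be arbitrarily small. We control them by recognizing the terms as curvatures of concave functions of $g$.

By the Rellich–Kato theorem [12], $H(g)$ has an orthonormal eigenbasis whose vectors and eigenvalues are analytic in real $g$. Two eigenvalue branches either coincide identically or meet at isolated points. Exclude the countable set of all such meeting points. The branches have slopes in $[0,1]$, so only finitely many of them affect the lowest $D$ levels on a bounded interval of $g$. Near each remaining $g$, those levels $E_1\le E_2\le\cdots$ are therefore analytic.

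Write $A_{ij}=\langle\psi_i|A|\psi_j\rangle$. Differentiating the eigenvalue equation gives

$$
A_{ji}+(E_j-E_i)\langle\psi_j|\psi_i'\rangle=E_i'\,\delta_{ij}.
$$

Identical branches have the same slope, so $A$ compressed to each eigenspace is a multiple of the identity. This proves the last assertion of the theorem. Differentiating $E_i'=A_{ii}$ then gives

$$
E_i''=2\sum_{j:\,E_j\ne E_i}\frac{|A_{ij}|^2}{E_i-E_j}.
$$

Let $G_k(g)=E_1+\cdots+E_k$. In $G_k''$ the terms with $i,j\le k$ cancel in pairs, leaving

$$
-G_k''=2\sum_{\substack{i\le k<j\\E_i\ne E_j}}\frac{|A_{ij}|^2}{E_j-E_i}.
$$

Every term is nonnegative, and each pair $i<j\le D$ with $E_i\ne E_j$ occurs for $k=i$. Hence

$$
\tau(g)\le2\sum_{k=1}^{D-1}\bigl(-G_k''(g)\bigr).\tag{12}
$$

By Ky Fan's principle [13], $G_k(g)$ is the minimum of $\operatorname{tr}[PH_0]+g\operatorname{tr}[PA]$ over projections $P$ of rank $k$. It is therefore concave on the whole line, with slopes between $0$ and $\min\{k,\operatorname{tr}A\}$. The integral of $-G_k''$ is at most the total decrease of the slope. So (12) gives

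$$
\int dg\,\tau(g)\le2\sum_{k=1}^{D-1}\min\{k,\operatorname{tr}A\}\le2d_AD.\qquad∎
$$

***Proof of Corollary 3.***—Let $\tau_{L,\alpha,k}(g)$ be (11) for $A=A_\alpha$ and $D=2^k$. Only $O(V)$ values of $k$ are needed to cover the spectrum. The coefficient of $A_\alpha$ in $H$ is $Vg_\alpha$, so (2) gives $\int dg_\alpha\,\tau_{L,\alpha,k}\le4^k/V$, whatever the other couplings are. Hence

$$
\Gamma(g)=\sum_{L,\alpha,k}L^{-2}4^{-k}\,\tau_{L,\alpha,k}(g)
$$

is integrable on every bounded box, and is finite almost everywhere. Choosing $D(U)\le2^k<2D(U)$ in (3) gives the bound in (4) with $C=2\sqrt{\Gamma(g)}$. By Fubini's theorem, the couplings for which the last assertion of Theorem 2 fails for some $L$ and $\alpha$ also form a null set. ∎

***Proof of Proposition 4.***—For (a), put $n=D-d$, $\gamma=1/(dn)$, and $\lambda=c\gamma$, where $c$ is a small absolute constant. In an orthonormal basis $e_1,\dots,e_d,f_1,\dots,f_n$, let $A$ project onto the span of the $e_i$, and let

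$$
H(g)=\sum_ix_i|e_i\rangle\langle e_i|+\sum_jy_j|f_j\rangle\langle f_j|+\lambda\sum_{i,j}\bigl(|e_i\rangle\langle f_j|+{\rm h.c.}\bigr),
$$

with $x_i=g+i\gamma$ and $y_j=jd\gamma$. For $d/4\le i\le3d/4$ and $n/4\le j\le3n/4$, the conditions $|x_i-y_j|\le\lambda$ define at least $dn/9$ disjoint intervals of $g$ in $(0,1)$. Their total length is at least $c_0=2c/9$.

Fix $g$ in one of these intervals. Set $\xi=(x_i-y_j)/\lambda\in[-1,1]$ and $E=y_j+\lambda z$ with $|z|\le2$. Then

$$
\mathcal A:=\sum_{i'}\frac\lambda{E-x_{i'}}=\frac1{z-\xi}+O(c),\qquad
\mathcal B:=\sum_{j'}\frac\lambda{E-y_{j'}}=\frac1z+O(c).
$$

The errors are uniform in $d$ and $n$, because $\sum_{i'\ne i}(i-i')^{-1}$ and its analogue for $j$ are bounded in the chosen ranges. The squares of the nonresonant terms sum to $O(c^2)$.

Whenever $\mathcal A\mathcal B=1$, the vector

$$
\sum_{i'}\frac{\lambda\,e_{i'}}{E-x_{i'}}+\mathcal A\sum_{j'}\frac{\lambda\,f_{j'}}{E-y_{j'}}
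$$

is an eigenvector with energy $E$. The equation $z(z-\xi)=1$ has the simple roots $z_\pm=(\xi\pm\sqrt{\xi^2+4})/2$. By the intermediate value theorem, $\mathcal A\mathcal B=1$ has a root within $O(c)$ of each. The normalized eigenvectors are

$$
\psi_\pm=\frac{z_\pm e_i+f_j}{\sqrt{1+z_\pm^2}}+O(c).
$$

Their energies differ by at most $3\lambda$, and $|\langle\psi_+|A|\psi_-\rangle|=(\xi^2+4)^{-1/2}+O(c)$. For $T\le dn$, (6) gives $\|X_T\|\ge5^{-1/2}-O(c)\ge1/3$. Since $X_T$ is self-adjoint, this proves (a).

For (b), remove the term $8(1-w)$ from (7) and take $A=b_N$. The lowest $D=4L4^L$ levels are those of a particle on the cycle, with potential $u=g$ on one half and $u=0$ on the other. For an eigenstate with $|E|\le1$, the quantity

$$
|\psi(s)|^2+|\psi(s+1)|^2+(E-u)\operatorname{Re}\bigl[\psi(s)^*\psi(s+1)\bigr]
$$

is constant along each half. Since $|E-u|\le3/2$, the sum of the first two terms varies by at most a factor of 7 along each half, and of 49 around the cycle. Thus $\langle\psi|A|\psi\rangle\ge1/98$.

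Let $\varphi(s)=i^s/4$ on 16 consecutive points in the middle of the half where $b_N=0$, and $\varphi(s)=0$ elsewhere. Then $\|H\varphi\|^2=1/4$, so $\varphi$ has weight at least $3/4$ on $|E|\le1$. Hence $\langle A\rangle_\infty\ge3/392$. The Dyson expansion in the hopping gives $\|A\varphi(t)\|\le\sum_{k\ge D/4-8}(2t)^k/k!$, which is exponentially small in $D$ for $t\le D/50$. This proves (b). ∎

***Discussion.***—The two theorems separate the worst case from the generic one. In Theorem 1 all wells are exactly alike, so tunneling eventually spreads every state evenly over them, however weak the tunneling is. Theorem 2 shows that resonances this narrow occupy very little of the coupling axis. A resonance that mixes different values of $A$ bends the sum of the levels below it, and the total bending is bounded.

The closest precedent we know for Theorem 2 is the work of Yin, Nandkishore, and Lucas [14]. In a perturbed parity-check model, they use weak random fields to exclude resonances between wells whose tunneling amplitudes are below the inverse square of the dimension. Theorem 2 needs no wells and only one random coupling. Its ingredients are classical [12,13], and integrating a convex function over a coupling is a familiar device in disordered systems [15].

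Several limitations remain. The chain of Theorem 1 is engineered, and its shell lies at the bottom of the spectrum, with extensive entropy but zero energy density. Theorem 2 controls the time averages of observables whose couplings are varied. It does not show that their limits are thermal, and it controls temporal fluctuations only through bounds such as (5). Its time scale is exponential in the volume, so the quick relaxation sought in [6] for realistic systems must come from further properties of the Hamiltonian.

For local chains, the worst-case generic time lies between order $D$ and order $D^2$, and we do not know the true exponent. It would also be interesting to know whether doubly exponential trapping is compatible with eigenstate thermalization at positive temperature.

**References**

[1] J. von Neumann, Z. Phys. **57**, 30 (1929).

[2] S. Goldstein, J. L. Lebowitz, C. Mastrodonato, R. Tumulka, and N. Zanghì, Phys. Rev. E **81**, 011109 (2010).

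[3] A. J. Short and T. C. Farrelly, New J. Phys. **14**, 013063 (2012); P. Reimann and M. Kastner, New J. Phys. **14**, 043020 (2012).

[4] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[5] D. Devulapalli, T. C. Mooney, and J. D. Watson, arXiv:2507.00405.

[6] S. Goldstein, T. Hara, and H. Tasaki, Phys. Rev. Lett. **111**, 140401 (2013), arXiv:1307.0572.

[7] S. Goldstein, T. Hara, and H. Tasaki, New J. Phys. **17**, 045002 (2015); A. S. L. Malabarba, L. P. García-Pintos, N. Linden, T. C. Farrelly, and A. J. Short, Phys. Rev. E **90**, 012121 (2014); P. Reimann, Nat. Commun. **7**, 10821 (2016).

[8] L. P. García-Pintos, N. Linden, A. S. L. Malabarba, A. J. Short, and A. Winter, Phys. Rev. X **7**, 031027 (2017); A. Vikram, arXiv:2608.13462.

[9] S. Balasubramanian, S. Gopalakrishnan, A. Khudorozhkov, and E. Lake, Phys. Rev. X **14**, 021034 (2024); Y. Han, X. Chen, and E. Lake, arXiv:2401.11294; C. Wang *et al.*, arXiv:2501.13930.

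[10] N. Shiraishi and K. Matsumoto, Nat. Commun. **12**, 5084 (2021); K. Matsumoto, arXiv:2507.02601.

[11] R. P. Feynman, Found. Phys. **16**, 507 (1986); A. Yu. Kitaev, A. H. Shen, and M. N. Vyalyi, *Classical and Quantum Computation* (AMS, 2002).

[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Sec. II.6 and Theorem VII.3.9.

[13] K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949). For a recent account of second derivatives of eigenvalue sums, see J. Stubbe, arXiv:2605.24694.

[14] C. Yin, R. Nandkishore, and A. Lucas, Phys. Rev. Lett. **133**, 137101 (2024), arXiv:2405.12279.

[15] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
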